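\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Fa}{\mathbb{F}}
\newcommand{\Za}{\mathbb{Z}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}

\title{The $p$-rank of covers of a fixed curve over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cZ$ be a curve over a finite field $\Fa_q$ of characteristic $p$. Every curve covering $\cZ$ has $p$-rank at least that of $\cZ$. We prove that equality is attained in every sufficiently large genus, by covers defined over $\Fa_q$ itself. We deduce that $\cZ$ has a cover over $\Fa_q$ of genus $g$ and $p$-rank $f$ as soon as $f$ and $g-f$ exceed a constant depending on $\cZ$. We also construct ordinary covers of every large genus when $\cZ$ is ordinary and $q\neq 3,5$. As an application, for every prime $p$ there is a constant $c_p$ such that the prime field $\Fa_p$ carries a curve of genus $g$ and $p$-rank $f$ whenever $0\leq f\leq g-c_p$.
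\end{abstract}

\section{Introduction}

Let $\cZ$ be a nonsingular, projective, geometrically irreducible curve of genus $\gen(\cZ)$ over a finite field $\Fa_q$ of characteristic $p$. The geometric $p$-torsion points of its jacobian form an $\Fa_p$-vector space, whose dimension $\gamma(\cZ)$ is the $p$-rank of $\cZ$. One has $0\leq\gamma(\cZ)\leq\gen(\cZ)$, and $\cZ$ is called ordinary when $\gamma(\cZ)=\gen(\cZ)$. If $\cX\to\cZ$ is a cover, then the jacobian of $\cZ$ is an isogeny factor of that of $\cX$, and so
\begin{equation}\label{bounds}
\gamma(\cZ)\leq\gamma(\cX)\leq\gamma(\cZ)+\gen(\cX)-\gen(\cZ);
\end{equation}
see \cite[Lemma 6]{BB}. This paper concerns the converse problem: which genera and $p$-ranks allowed by \eqref{bounds} are realized by covers of a given curve over a given finite field?

Much is known about existence questions of this kind when the ground field is algebraically closed. In 1982, Raynaud showed that a curve of genus at least $2$ has cyclic \'etale covers of every large prime degree that attain the upper bound in \eqref{bounds} \cite{Ray}. Bouw bounded the $p$-rank of a tame cyclic cover in terms of its inertia type \cite{Bouw}. Faber and van der Geer proved that all pairs $0\leq f\leq g$ occur as the $p$-rank and genus of a curve \cite{FvdG}, and Glass and Pries did the same for hyperelliptic curves in odd characteristic \cite{GP}. The $p$-ranks of \'etale double covers of a varying base were investigated in \cite{OP} and \cite{Celik}. For a fixed base, Chang, Dragutinovi\'c, Groen, Lin, Pacheco-Tallaj, and Singhal recently studied the $p$-rank strata of the space of double covers of an elliptic curve \cite{Chang}.

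Existence proofs based on the dimensions of such strata give no control over the field of definition, and over a fixed finite field the problem is already difficult for $\cZ=\Pa^1$. In 2006, Zhu constructed hyperelliptic curves over $\Fa_2$ of prescribed genus and $2$-rank, and asked whether every genus $g\geq3$ and every $p$-rank $f\leq g$ are realized over $\Fa_p$ by a curve with trivial automorphism group \cite[Question 1]{Zhu}. The obstacle she pointed out was the lack of any construction of curves over $\Fa_p$ with prescribed genus and $p$-rank. Achter, Glass, and Pries settled the analogous question over $\bar{\Fa}_p$ and recorded the one over $\Fa_p$ as open \cite{AGP}.

Our main result says that the lower bound in \eqref{bounds} is sharp in all large genera, for every base curve and with no extension of constants.

\begin{theorem}\label{intro1}
Let $\cZ$ be a curve over $\Fa_q$. For every sufficiently large integer $g$, there is a cover $\cX\to\cZ$ over $\Fa_q$ with
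\[
\gen(\cX)=g\quad\text{and}\quad\gamma(\cX)=\gamma(\cZ).
\]
\end{theorem}

From this we obtain all pairs that are not too close to the boundary of the region \eqref{bounds}.

\begin{theorem}\label{intro2}
Let $\cZ$ be a curve over $\Fa_q$. There is a constant $c=c(\cZ)$ such that, for all integers $g,f$ with $f\geq c$ and $g-f\geq c$, some cover of $\cZ$ over $\Fa_q$ has genus $g$ and $p$-rank $f$.
\end{theorem}

For curves over the prime field, the restriction $f\geq c$ can be removed.

\begin{corollary}\label{intro3}
For every prime $p$, there is a constant $c_p$ such that a curve over $\Fa_p$ of genus $g$ and $p$-rank $f$ exists whenever $0\leq f\leq g-c_p$.
\end{corollary}

Thus each $p$-rank occurs over $\Fa_p$ in all but finitely many genera, and in each genus at most $c_p$ values of the $p$-rank are left undecided. We do not treat these remaining values in general, nor the condition on automorphisms in Zhu's question; see Section \ref{final}. Table \ref{table} lists the pairs that we realize.

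\begin{table}[ht]
\centering
\caption{Covers of $\cZ$ over $\Fa_q$ with genus $g$ and $p$-rank $f$.}\label{table}
\smallskip
\begin{tabular}{llll}
\toprule
$\cZ$ & $f$ & $g$ & \\
\midrule
arbitrary & $f=\gamma(\cZ)$ & all large $g$ & Theorem \ref{intro1}\\
arbitrary & $f\geq c$ & $g\geq f+c$ & Theorem \ref{intro2}\\
ordinary, $q\neq3,5$ & $f=g$ & all large $g$ & Theorem \ref{ordinary}\\
$\Pa^1$ & $f\geq0$ & $g\geq f+c_p$ & Corollary \ref{intro3}\\
\bottomrule
\end{tabular}
\end{table}

The covers in Theorem \ref{intro1} are Kummer covers. On the eigenspaces of $y^\ell=w$, the iterates of the Cartier operator are governed by the base-$p$ digits of the fractions $a/\ell$. For covers of $\Pa^1$, one can force nilpotence by making one eigenspace in each orbit vanish \cite{Bouw}, but the eigenspaces of a ramified cover of prime degree are all nonzero when the base has positive genus. We use instead that a block of digits $0\cdots010\cdots0$ acts between spaces of bounded dimension, and that it depends \emph{additively} on $w$. Hence it acts as zero for a suitable $w$ defined over $\Fa_q$. A theorem of Bourgain, Glibichuk, and Konyagin then places this block in every orbit.

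The contents are arranged as follows. Section \ref{prelim} gathers the tools we need. Theorem \ref{intro1} is proved in Section \ref{same}, and Theorem \ref{intro2} in Section \ref{prescribed}. Section \ref{prime} deals with ordinary covers and with Corollary \ref{intro3}. The arithmetic statement that allows us to reach every large genus is proved in the Appendix.

\section*{Notation}

\begin{itemize}
\item $\Kk$ is an algebraic closure of $\Fa_q$.
\item Curves are nonsingular, projective, and geometrically irreducible. A cover is a nonconstant separable morphism of curves.
\item A \emph{point} of $\cZ$ is an element of $\cZ(\Kk)$. A \emph{place} is a closed point over $\Fa_q$, viewed as a reduced divisor.
\item For a divisor $D$ over $\Fa_q$, $\cL(D)\subset\Fa_q(\cZ)$ is its Riemann--Roch space, and $\Omega(D)$ is the $\Kk$-space of differentials $\omega$ with $\operatorname{div}\omega\geq-D$. The latter has a basis defined over $\Fa_q$.
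\item $\lfloor x\rfloor$ and $\langle x\rangle$ are the integer and fractional parts of a real number $x$.
\end{itemize}

\section{Preliminaries}\label{prelim}

The Cartier operator $C$ on the rational differentials of a curve is given, in terms of a local parameter $u$ at any point, by
\begin{equation}\label{local}
C\Big(\sum_i c_iu^i\,\frac{du}{u}\Big)=\sum_i c_{pi}^{1/p}u^i\,\frac{du}{u}.
\end{equation}
It is additive, satisfies $C(\varphi^p\omega)=\varphi\,C(\omega)$, commutes with pullback along covers, and preserves differentials defined over $\Fa_q$. For $t$ large, the rank of $C^t$ on the holomorphic differentials is the $p$-rank \cite{Serre}.

The next lemma is the usual description of $C$ on a Kummer cover. Computations of this form appear in \cite{Bouw} and, for the iterates of $C$ on the curves $y^m=x^n+1$, in \cite[Section 3]{BG}.

\begin{lemma}\label{kummer}
Let $n_1,\dots,n_s$ be pairwise coprime integers prime to $p$, and suppose that the equations $y_i^{n_i}=w_i$, with $w_i\in\Fa_q(\cZ)$, define a cover $\cX\to\cZ$ of degree $n_1\cdots n_s$. For $a\in\Za^s$, put $y^a=\prod y_i^{a_i}$, and let $[a]$ be the vector of least nonnegative residues of the $a_i$ modulo $n_i$. For $a=[a]$, let $V_a$ be the space of all $y^{-a}\omega$, where $\omega$ is a differential of $\Kk(\cZ)$ such that
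\begin{equation}\label{orders}
\ord_x\omega\geq\Big\lfloor\sum_i\frac{a_i}{n_i}\ord_xw_i\Big\rfloor\quad\text{for every point $x$ of $\cZ$}.
\end{equation}
Then the space of holomorphic differentials of $\cX$ is $\bigoplus_aV_a$. Moreover, for $t\geq0$,
\begin{equation}\label{iterate}
C^t\big(y^{-[p^ta]}\omega\big)=y^{-a}\,C^t\Big(\prod_iw_i^{\lfloor p^ta_i/n_i\rfloor}\,\omega\Big),
\end{equation}
and in particular $C^t(V_{[p^ta]})\subseteq V_a$.
\end{lemma}

\begin{proof}
Over $\Kk$ the cover is abelian of degree prime to $p$. The holomorphic differentials therefore split into eigenspaces, whose elements have the form $y^{-a}\omega$. Let $\theta$ be the sum in \eqref{orders}, and let $e$ be the ramification index over $x$. At a point over $x$, the order of $y^{-a}\omega$ is the integer $e(\ord_x\omega+1-\theta)-1$. It is nonnegative exactly when $\ord_x\omega+1>\theta$, which is \eqref{orders}. Formula \eqref{iterate} follows from the identity $y^{-[p^ta]}=(y^{-a})^{p^t}\prod_iw_i^{\lfloor p^ta_i/n_i\rfloor}$.
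\end{proof}

If $\cX\to\cY$ is a cyclic cover of degree $p$ with $\rho$ branch points, the Deuring--Shafarevich formula \cite{Subrao} reads
\begin{equation}\label{DS}
\gamma(\cX)=p\,\gamma(\cY)+(p-1)(\rho-1).
\end{equation}
Suppose that the cover is given by $y^p-y=\varphi$, where $\varphi$ is nonconstant and all its pole orders $j_x$ are prime to $p$. Then the branch points are the poles of $\varphi$, and the genus formula \cite[Proposition 3.7.8]{Sti} together with \eqref{DS} gives
\begin{equation}\label{ASdefect}
\gen(\cX)-\gamma(\cX)=p\big(\gen(\cY)-\gamma(\cY)\big)+\frac{p-1}{2}\sum_x(j_x-1).
\end{equation}
Since the $p$-rank of abelian varieties is additive in products and unchanged by isogeny, the following relation also yields identities between $p$-ranks.

\begin{theorem}[{\cite[Theorem B]{KR}}]\label{KaniRosen}
Let $G$ be a finite group of automorphisms of a curve $\cW$ over $\Kk$, and suppose that $G$ is the union of subgroups $H_1,\dots,H_t$ with trivial pairwise intersections. Then the jacobians satisfy
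\[
J_{\cW}^{\,t-1}\times J_{\cW/G}^{|G|}\sim\prod_{i=1}^tJ_{\cW/H_i}^{|H_i|}.
\]
\end{theorem}

We will use without comment that the number of places of degree $d$ on a given curve tends to infinity with $d$, a consequence of the Hasse--Weil bound. Our last tool concerns multiplicative subgroups of prime fields.

\begin{lemma}\label{equi}
There are absolute constants $\delta\in(0,1)$ and $\ell_*$ with the following property. Let $\ell\geq\ell_*$ be a prime, $H\leq\Fa_\ell^\times$ a subgroup of order at least $\ell^{1/5}$, and $a\in\Fa_\ell^\times$. Then every subinterval of $[0,1)$ of length at least $\ell^{-\delta}$ contains $\langle ah/\ell\rangle$ for some $h\in H$.
\end{lemma}

\begin{proof}
By the theorem of Bourgain, Glibichuk, and Konyagin \cite{BGK}, there is $\delta'\in(0,1)$ such that
\[
\Big|\sum_{h\in H}e^{2\pi ibh/\ell}\Big|\leq|H|\,\ell^{-\delta'}
\]
for all large $\ell$, all such $H$, and all $b\in\Fa_\ell^\times$. The Erd\H os--Tur\'an inequality, applied with the frequencies $1,\dots,\ell-1$, shows that the numbers $\langle ah/\ell\rangle$ have discrepancy $O(\ell^{-\delta'}\log\ell)$. Take $\delta=\delta'/2$.
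\end{proof}

To apply Lemma \ref{equi} to several primes at once, we need powers of $p$ that move one residue and fix the others.

\begin{definition}
A product $n=\ell_1\cdots\ell_s$ of distinct primes different from $p$ is \emph{separated} if, for each $i$, the group
\[
H_i=\{p^t\bmod\ell_i\mid t\geq0,\ p^t\equiv1\pmod{n/\ell_i}\}\leq\Fa_{\ell_i}^\times
\]
has order at least $\ell_i^{1/5}$.
\end{definition}

\section{Covers with the same $p$-rank}\label{same}

In this section, $\cZ$ is a curve over $\Fa_q$ and $P$ is a fixed place of $\cZ$.

\begin{lemma}\label{killer}
There are an integer $r\geq1$ and a nonconstant function $z\in\Fa_q(\cZ)$, regular outside $P$, such that
\begin{equation}\label{kill}
C^r(z\omega)=0\quad\text{for all }\omega\in\Omega(P).
\end{equation}
For every $u\in\Fa_q(\cZ)$, the function $zu^{p^r}$ also satisfies \eqref{kill}.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_d$ be a basis of $\Omega(P)$ defined over $\Fa_q$. Choose $N\geq1$ with $\dim\cL(NP)\geq d^2+2$, and then $r$ with $p^r>N$. For $z\in\cL(NP)$, the differential $z\omega_j$ lies in $\Omega((N+1)P)$, so $C^r(z\omega_j)\in\Omega(P)$ by \eqref{local}. Hence
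\[
z\longmapsto\big(C^r(z\omega_1),\dots,C^r(z\omega_d)\big)
\]
is an additive map from $\cL(NP)$ to a group of order $q^{d^2}$. Its kernel has at least $q^2$ elements, so it contains a nonconstant function $z$. By semilinearity, $z$ satisfies \eqref{kill}. The last assertion holds because $C^r(zu^{p^r}\omega)=u\,C^r(z\omega)$.
\end{proof}

We fix $r$ and $z$ as in Lemma \ref{killer}.

\begin{proposition}\label{criterion}
Let $n=\ell_1\cdots\ell_s$ be separated, and let $w_1,\dots,w_s\in\cL(NP)$ be nonconstant functions such that $C^r(w_i\omega)=0$ for all $\omega\in\Omega(P)$. Suppose that
\[
\ell_i\geq\ell_*\quad\text{and}\quad p^rsN\leq\ell_i^{\delta}\quad\text{for all }i.
\]
Then the equations $y_i^{\ell_i}=w_i$ define a cover $\cX\to\cZ$ of degree $n$ over $\Fa_q$, and $\gamma(\cX)=\gamma(\cZ)$.
\end{proposition}

\begin{proof}
The pole order of $w_i$ at $P$ lies between $1$ and $N<\ell_i$. Thus the extension of function fields is totally ramified of degree $n$ over $P$, which proves the first assertion. In the notation of Lemma \ref{kummer}, $V_0$ is the space of holomorphic differentials of $\cZ$. It is therefore enough to show that each $V_a$ with $a\neq0$ is annihilated by a power of $C$.

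Renumbering the primes, assume that $a_1\neq0$, and put $\tau=1/(sN)$. Intervals of length $\tau/p^r$ are long enough for Lemma \ref{equi} to apply to each $\ell_i$. Hence there are $h_i\in H_i$ with
\begin{equation}\label{windows}
\Big\langle\frac{a_1h_1}{\ell_1}\Big\rangle\in\Big[\frac1{p^r},\frac{1+\tau}{p^r}\Big)
\quad\text{and}\quad
\Big\langle\frac{a_ih_i}{\ell_i}\Big\rangle\in\Big[0,\frac{\tau}{p^r}\Big)\quad\text{for }i\geq2,
\end{equation}
where we take $h_i=1$ if $a_i=0$. By the definition of the groups $H_i$, there is a single exponent $t\geq0$ with $p^t\equiv h_i\pmod{\ell_i}$ for all $i$. Set $b=[p^ta]$ and $b'=[p^rb]$. Then \eqref{windows} gives
\[
\Big\lfloor\frac{p^rb_1}{\ell_1}\Big\rfloor=1,\qquad
\Big\lfloor\frac{p^rb_i}{\ell_i}\Big\rfloor=0\ \text{ for }i\geq2,\qquad
\frac{b'_i}{\ell_i}<\tau\ \text{ for all }i.
\]

Let $y^{-b'}\omega\in V_{b'}$. The sum $\sum_i(b'_i/\ell_i)\ord_xw_i$ is nonnegative for $x$ outside $P$, and it is at least $-s\tau N=-1$ for $x$ in $P$. So $\omega\in\Omega(P)$ by \eqref{orders}, and \eqref{iterate} yields
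\[
C^r\big(y^{-b'}\omega\big)=y^{-b}\,C^r(w_1\omega)=0.
\]
Finally, since $p$ is invertible modulo $n$, we have $a=[p^{t'}b']$ for some $t'\geq0$. Then $C^{t'}(V_a)\subseteq V_{b'}$, and therefore $C^{t'+r}(V_a)=0$.
\end{proof}

The last assertion of Lemma \ref{killer} lets us give the functions $w_i$ additional zeros wherever we like. The way in which these zeros are shared determines the genus, and this leads to Theorem \ref{intro1} in the following more precise form.

\begin{theorem}\label{main}
For every sufficiently large $g$, there is a cover $\cX\to\cZ$ over $\Fa_q$, cyclic over $\Kk$ and of degree prime to $p$, such that $\gen(\cX)=g$ and $\gamma(\cX)=\gamma(\cZ)$.
\end{theorem}

\begin{proof}
Let $B$ be the set of zeros and poles of $z$, which contains the points of $P$, and let $b=\#B\geq2$. We apply Proposition \ref{arith} of the Appendix with
\[
A=2\gen(\cZ)-2+b,\qquad M=2g-2+b,\qquad\varepsilon=\delta/2.
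\]
It provides an integer $s$ such that, for any given $R$ and all large $g$,
\begin{equation}\label{target}
2g-2=n\big(2\gen(\cZ)-2\big)+b(n-1)+\sum_{d\mid n,\ d<n}r_d\,(n-d).
\end{equation}
Here $n=\ell_1\cdots\ell_s$ is separated, and $R\leq r_d\leq\ell^{\delta/2}$, where $\ell=\min_i\ell_i$. In particular $\ell\geq R$. We take $R$ large in terms of $\cZ$, $P$, $z$, $r$, and $s$.

For the $2^s-1$ proper divisors $d$ of $n$, choose distinct places $Q_d$ of degree $r_d$, disjoint from $B$. If $h$ is the class number of $\Fa_q(\cZ)$, there is $u_d\in\Fa_q(\cZ)$ with
\[
\operatorname{div}u_d=h\deg(P)\,Q_d-hr_d\,P.
\]
Define
\[
w_i=z\prod_{d\mid n,\ \ell_i\nmid d}u_d^{\,p^r}.
\]
By Lemma \ref{killer}, each $w_i$ satisfies \eqref{kill}. All the $w_i$ lie in $\cL(NP)$ with $N=O(\ell^{\delta/2})$, and their zeros have order $O(1)$, where the implied constants depend only on $\cZ$, $P$, $z$, $r$, and $s$. For $R$ large, Proposition \ref{criterion} therefore applies, and the curve $\cX$ given by the equations $y_i^{\ell_i}=w_i$ has $\gamma(\cX)=\gamma(\cZ)$.

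Every zero and pole of $w_i$ has order less than $\ell_i$, so the cover $y_i^{\ell_i}=w_i$ is ramified exactly over $B$ and over the places $Q_d$ with $\ell_i\nmid d$. Consequently, $\cX\to\cZ$ has ramification index $n$ over $B$, index $n/d$ over $Q_d$, and no other ramification. By the Riemann--Hurwitz formula, $2\gen(\cX)-2$ is the right-hand side of \eqref{target}, that is, $\gen(\cX)=g$.
\end{proof}

\begin{corollary}
For every sufficiently large $g$, there is a curve of genus $g$ over $\Fa_q$ whose zeta function is congruent modulo $p$ to that of $\cZ$.
\end{corollary}

\begin{proof}
For $\cX$ as in Theorem \ref{main}, we have $J_{\cX}\sim J_{\cZ}\times J'$ over $\Fa_q$, with $J'$ of $p$-rank zero. All Frobenius eigenvalues $\alpha$ of $J'$ have positive $p$-adic valuation, so the quotient $\prod_\alpha(1-\alpha T)$ of the two zeta functions is congruent to $1$ modulo $p$.
\end{proof}

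\section{Covers with prescribed $p$-rank}\label{prescribed}

By \eqref{DS}, a cyclic cover of degree $p$ does not change the $p$-rank modulo $p-1$. To move between residue classes, we use covers of degree $p$ that are not Galois.

\begin{lemma}\label{affine}
Let $p$ be odd, and let $a,b\in\Fa_q(\cZ)$, where $a$ has a simple zero. Let $\cZ'$ be the cover $w^{p-1}=a$ of $\cZ$, and suppose that $v^p-v=b/(aw)$ defines a cover $\cW\to\cZ'$ with $\rho\geq1$ branch points. Then $\cW\to\cZ$ is Galois, and $y^p-ay=b$ defines a cover $\cY\to\cZ$ over $\Fa_q$ with
\[
\gamma(\cY)=\gamma(\cZ)+\gamma(\cZ')+\rho-1.
\]
\end{lemma}

\begin{proof}
The roots of $Y^p-aY-b$ are the elements $w(v+i)$, with $i\in\Fa_p$. So $\Kk(\cW)$ is its splitting field over $\Kk(\cZ)$, and the Galois group $G$ acts on the roots by affine maps of $\Fa_p$. Since $|G|=p(p-1)$, it is the full affine group. In particular, the polynomial is irreducible over $\Kk(\cZ)$.

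The group $G$ is partitioned by the translation subgroup, with quotient curve $\cZ'$, and by the $p$ stabilizers of the roots, each with quotient curve isomorphic to $\cY$. Theorem \ref{KaniRosen} gives
\[
\gamma(\cW)+(p-1)\gamma(\cZ)=\gamma(\cZ')+(p-1)\gamma(\cY).
\]
It remains to substitute $\gamma(\cW)=p\gamma(\cZ')+(p-1)(\rho-1)$, from \eqref{DS}.
\end{proof}

\begin{lemma}\label{classes}
For all integers $i$ and $j$, there is a cover $\cY\to\cZ$ over $\Fa_q$ with
\[
\gamma(\cY)\equiv i\quad\text{and}\quad\gen(\cY)\equiv j\pmod{p-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is odd. By Theorem \ref{main}, it suffices to arrange the first congruence. Choose distinct places $Q_1,\dots,Q_{p-1}$ of $\cZ$ whose degrees are $1$ modulo $p-1$, and a function $a\in\Fa_q(\cZ)$ with a simple zero at each of them. Let $\cZ'$ be the curve $w^{p-1}=a$.

Fix $k$ with $1\leq k\leq p-1$. By weak approximation, there is $b\in\Fa_q(\cZ)$ with simple zeros at $Q_1,\dots,Q_k$, and with $\ord_Qb\geq2|\ord_Qa|$ at every other zero or pole $Q$ of $a$. Each point of $Q_1,\dots,Q_k$ has a single preimage in $\cZ'$, and there $b/(aw)$ has a simple pole. Over the other zeros and poles of $a$, this function is regular. Thus Lemma \ref{affine} applies. As $\cW\to\cZ$ is Galois, the remaining branch points of $\cW\to\cZ'$ make up whole unramified fibers of $\cZ'\to\cZ$, each with $p-1$ points. Hence $\rho\equiv k\pmod{p-1}$, and
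\[
\gamma(\cY)\equiv\gamma(\cZ)+\gamma(\cZ')+k-1\pmod{p-1}.
\]
Since $\cZ'$ does not depend on $k$, every residue class is obtained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
Using Lemma \ref{classes}, fix one cover $\cY$ of $\cZ$ for each pair of residue classes modulo $p-1$. Choose $d\geq3$ so that each of these finitely many curves has genus at most $d/2$ and at least five places of every degree $\geq d$.

Given $g$ and $f$, take the curve $\cY$ with $\gamma(\cY)\equiv f$ and $\gen(\cY)\equiv g\pmod{p-1}$. Define integers $\rho$ and $t$ by
\[
f=p\,\gamma(\cY)+(p-1)(\rho-1),\qquad g-f=p\big(\gen(\cY)-\gamma(\cY)\big)+(p-1)t.
\]
If $c$ is large enough, then $\rho\geq5d+2$ and $t\geq d^2$. We can then write $t=t_1d+t_2(d+1)$ with $t_1,t_2\geq0$, and choose distinct places $Q_1,\dots,Q_5$ of $\cY$ of degrees
\[
d,\quad d,\quad d+1,\quad d+1,\quad\rho-4d-2.
\]
Let $(j_1,j_2)=(2t_1+1,1)$ if $p\nmid2t_1+1$, and $(j_1,j_2)=(2t_1,2)$ otherwise. Define $(j_3,j_4)$ from $t_2$ in the same way, and put $j_5=1$. The $j_i$ are positive and prime to $p$, and
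\[
\sum_i\deg Q_i=\rho,\qquad\sum_i(j_i-1)\deg Q_i=2t.
\]

Let $D=\sum_ij_iQ_i$. By the Riemann--Roch theorem, $\cL(D-Q_i)$ has codimension $\deg Q_i\geq3$ in $\cL(D)$. Since $5<q^3$, these five subspaces do not cover $\cL(D)$, so some $\varphi\in\Fa_q(\cY)$ has pole divisor exactly $D$. By \eqref{DS} and \eqref{ASdefect}, the cover $y^p-y=\varphi$ of $\cY$ has $p$-rank $f$ and genus $g$.
\end{proof}

\section{Ordinary covers and curves over the prime field}\label{prime}

We now turn to the upper bound in \eqref{bounds}. The next proof applies the summation argument behind the Chevalley--Warning theorem to functions with a single place as pole.

\begin{proposition}\label{double}
Let $p$ be odd, let $\cZ$ be an ordinary curve of genus $g_0$ over $\Fa_q$, and let $Q$ be a place of degree $k\geq2g_0+2$. If
\begin{equation}\label{budget}
\frac{p+3}{2}\,(k+g_0-1)<(q-1)(k-g_0),
\end{equation}
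then $\cZ$ has an ordinary double cover over $\Fa_q$ of genus $2g_0-1+k$.
\end{proposition}

\begin{proof}
Put $m=(p-1)/2$ and $V=\cL(Q)\otimes\Kk$. By \eqref{local}, each $F\in V$ defines a semilinear endomorphism
\[
T_F:\omega\longmapsto C(F^m\omega)
\]
of the space $\Omega(Q)$, which has dimension $k+g_0-1$. In a fixed basis, the $p$-th powers of the matrix entries of $T_F$ are forms of degree $m$ on $V$. Their determinant $\Delta_1$ is a form of degree $m(k+g_0-1)$, and $\Delta_1(F)\neq0$ exactly when $T_F$ is injective. If $\omega\in\Omega(Q)$ and $C(\omega)=0$, then $\omega$ has no residues by \eqref{local}. So $\omega$ is holomorphic, and it vanishes because $\cZ$ is ordinary. Hence $\Delta_1(1)\neq0$.

The linear system $|Q|$ embeds $\cZ$ as a curve that is not a line, and its nonreduced members form the dual hypersurface. A general pencil in $|Q|$ defines a cover of $\Pa^1$ of degree $k$, which has at most $2(k+g_0-1)$ nonreduced fibers by the Riemann--Hurwitz formula. The reduced equation $\Delta_2$ of the dual hypersurface thus has degree at most $2(k+g_0-1)$. Since $Q$ is reduced, $\Delta_2(1)\neq0$.

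Let $U$ be a complement of the constants in $\cL(Q)$, so that $\dim U=k-g_0$. By \eqref{budget}, the polynomial $u\mapsto(\Delta_1\Delta_2)(1+u)$ has degree less than $(q-1)\dim U$, and so its values on $U$ add up to zero. Its value at $u=0$ is nonzero. It is therefore nonzero at some $u\neq0$, and we set $F=1+u$.

The function $F$ is nonconstant and defined over $\Fa_q$, so its pole divisor is the whole place $Q$. Its $k$ zeros are simple, because $\Delta_2(F)\neq0$. Hence the cover $y^2=F$ has $2k$ branch points and genus $2g_0-1+k$. By Lemma \ref{kummer}, we have $V_1=y^{-1}\Omega(Q)$ and $C(y^{-1}\omega)=y^{-1}T_F(\omega)$. Thus $C$ is bijective on both $V_0$ and $V_1$, and the cover is ordinary.
\end{proof}

\begin{theorem}\label{ordinary}
If $q\neq3,5$, then every ordinary curve over $\Fa_q$ has ordinary double covers over $\Fa_q$ of every sufficiently large genus.
\end{theorem}

\begin{proof}
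For odd $q\geq7$, we have $(p+3)/2<q-1$, so \eqref{budget} holds for all large $k$. For $p=2$, take a place $Q$ of large degree $k$ and a nonconstant $F\in\cL(Q)$. By \eqref{DS} and \eqref{ASdefect}, the cover $y^2+y=F$ is ordinary of genus $2\gen(\cZ)-1+k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro3}]
We first show that each $f\geq0$ is the $p$-rank of some curve $\cZ_f$ over $\Fa_p$. We may take $\cZ_0=\Pa^1$, so let $f\geq1$.
\begin{enumerate}[\rm(i)]
\item If $p\geq5$, then \eqref{budget} holds with $q=p$, $g_0=0$, and $k=f+1$. Proposition \ref{double} gives an ordinary curve of genus $f$.
\item If $p=3$, let $G\in\Fa_3[x]$ be irreducible of degree $\lfloor(f+1)/2\rfloor$, with $G(0)\neq0$. Apply Lemma \ref{affine} to $\cZ=\Pa^1$ and $a=x$, with $b=x^2/G$ for odd $f$ and $b=x/G$ for even $f$. The curve $\cZ'$ is rational, and $b/(aw)$ equals $w/G(w^2)$ or $1/(wG(w^2))$, respectively. In both cases it has exactly $f+1$ poles, all simple, so $\gamma(\cY)=f$.
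\item If $p=2$, take $y^2+y=1/G(x)$, with $G$ irreducible of degree $f+1$, and use \eqref{DS}.
\end{enumerate}
Now let $c$ be the constant of Theorem \ref{intro2} for $\Pa^1$ over $\Fa_p$. That theorem covers all pairs with $f\geq c$ and $g-f\geq c$. For each of the finitely many $f<c$, Theorem \ref{main} applied to $\cZ_f$ gives curves of $p$-rank $f$ in all large genera.
\end{proof}

\section{A final remark}\label{final}

Two strips of bounded width in the region \eqref{bounds} are not settled here. The first is $\gamma(\cZ)<f<c$, which we can fill when $\cZ=\Pa^1$ but not for an arbitrary base. The second is $g-f<c$, where we have only Theorem \ref{ordinary}. For instance, we do not know whether every nonordinary curve over $\Fa_q$ has a cover over $\Fa_q$, of larger genus, that attains the upper bound in \eqref{bounds}. Finally, the curves in Corollary \ref{intro3} are cyclic covers over $\Kk$. They supply the prescribed genus and $p$-rank required in \cite[Question 1]{Zhu}, but not the trivial automorphism group.

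\appendix
\section{Representing large integers}

Here we prove the statement used in \eqref{target}. The proof relies on two classical facts about primes. By the Siegel--Walfisz theorem \cite[Chapter 5]{IK}, each reduced residue class modulo $h\leq2\log L$ contains $(1+o(1))L/(\phi(h)\log L)$ primes of $[L,2L]$. By Ingham's theorem \cite{Ingham}, the interval $[y,y+y^{3/4}]$ contains $(1+o(1))y^{3/4}/\log y$ primes.

\begin{proposition}\label{arith}
Let $A\geq0$ be an integer, and let $0<\varepsilon<1$. There is an integer $s$, depending only on $\varepsilon$, such that for every $R\geq1$, every sufficiently large integer $M\equiv A\pmod2$ can be written as
\[
M=An+\sum_{d\mid n,\ d<n}r_d\,(n-d).
\]
Here $n$ is a separated product of $s$ primes, and the integers $r_d$ satisfy $R\leq r_d\leq\ell^{\varepsilon}$, where $\ell$ is the least prime factor of $n$.
\end{proposition}

\begin{proof}
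Fix an integer $J\geq5$ with $3/J<\varepsilon$, and put $s=2J+1$ and $\eta=1/(40J)$. Define $L$ and $T$ by
\[
M=L^{2J+8+3/J},\qquad T=\lfloor L^{3/J}\rfloor.
\]
All estimates below refer to $M\to\infty$, with implied constants depending only on $p$, $A$, and $J$. We will choose $n$ so that the constant choice $r_d=T$ nearly works, and then correct the error.

\medskip\noindent\emph{Step 1: primes to be avoided.}
Call a prime $\lambda\neq p$ \emph{good} if the order of $p$ modulo $\lambda$ is at least $\lambda^{1/4}$. The primes up to $x$ that are not good divide $p\prod_{1\leq t\leq x^{1/4}}(p^t-1)$, so there are $O(x^{1/2})$ of them.

Say that $\lambda'$ \emph{clashes} with $\lambda$ if $\gcd(\lambda-1,\lambda'-1)>L^\eta$. Note that a prime $\lambda\geq L$ clashes with itself. For $\lambda\leq2L$, the number of integers that clash with $\lambda$ in an interval of length $U\geq L^{1/J}$ is at most
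\begin{equation}\label{clash}
\sum_{e\mid\lambda-1,\ e>L^\eta}\Big(\frac Ue+1\Big)\leq UL^{-\eta+o(1)},
\end{equation}
by the divisor bound.

A product of $s$ good primes $\ell_i\geq L$, no two of which clash, is separated. Indeed, let $e_i$ be the order of $p$ modulo $\ell_i$. Then
\[
|H_i|=\frac{e_i}{\gcd(e_i,\operatorname{lcm}_{j\neq i}e_j)}\geq\frac{e_i}{\prod_{j\neq i}\gcd(e_i,e_j)}\geq\ell_i^{1/4}L^{-2J\eta}\geq\ell_i^{1/5}.
\]

\medskip\noindent\emph{Step 2: pairs of primes at prescribed distances.}
There are $(1+o(1))L/\log L$ good primes in $[L,2L]$, so two of them, $\lambda_0<\lambda_0'$, satisfy $h:=\lambda_0'-\lambda_0\leq2\log L$. The number $h$ is even. These two primes do not clash, because $\gcd(\lambda_0-1,\lambda_0'-1)$ divides $h$.

For $j=1,\dots,J-1$ in turn, consider the good primes in $[L,2L]$ that are congruent to $-1$ modulo $h$ and clash with no prime chosen so far. By the Siegel--Walfisz theorem and Step 1, there are $\gg L/(\log L)^2$ of them. Hence some interval of length $U=L^{j/J}$ contains at least $U/(\log L)^3$ of them. Let $\lambda_j$ be the smallest one in that interval. By \eqref{clash}, at least $U/(2(\log L)^3)$ of the others in the interval do not clash with $\lambda_j$, and we let $\lambda_j'$ be the largest of these. Thus
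\begin{equation}\label{gaps}
\lambda_j'-\lambda_j=L^{j/J+o(1)}\quad\text{and}\quad h\mid\lambda_j'-\lambda_j\qquad(0\leq j<J).
\end{equation}
Put $m=\prod_{j=0}^{J-1}\lambda_j\lambda_j'$, so that $m\asymp L^{2J}$.

\medskip\noindent\emph{Step 3: the last prime.}
If $\lambda\nmid m$ is a prime and $n=\lambda m$, then
\[
An+T\sum_{d\mid n,\ d<n}(n-d)=\alpha\lambda-\beta,
\]
where $\alpha=Am+T\sum_{d\mid m}(2m-d)$ and $\beta=T\sum_{d\mid m}d$. We have $\alpha\asymp L^{2J+3/J}$ and $\beta\leq\alpha$, so $y:=(M+\beta)/\alpha\asymp L^8$. By Ingham's theorem and Step 1, the interval $[y,y+y^{3/4}]$ contains a good prime $\lambda$ that clashes with no prime factor of $m$. Then $n=\lambda m$ is a separated product of $s$ primes, and the error $E=\alpha\lambda-\beta-M$ satisfies
\[
0\leq E\leq\alpha y^{3/4}\ll L^{2J+6+3/J}.
\]
Since $n$ is odd and $M\equiv A\pmod2$, the integer $E$ is even.

\medskip\noindent\emph{Step 4: expanding the error.}
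Let $0\leq i\leq2J+6$ and $0\leq j<J$. The number $n/(\lambda_j\lambda_j')$ has a divisor $d\asymp L^i$. For $i\leq2J-2$, take a product of $i$ prime factors of $m/(\lambda_j\lambda_j')$; for larger $i$, take $\lambda$ times a product of $i-8$ of them. For $\nu=iJ+j$, set
\[
W_\nu=d\lambda_j'-d\lambda_j.
\]
By \eqref{gaps}, we have $W_0=h$, $h\mid W_\nu$, and $W_\nu=L^{\nu/J+o(1)}$. The last of these numbers has size $L^{2J+7-1/J+o(1)}$.

As $E$ is even and $\lambda_1-1\equiv-2\pmod h$, there is an integer $\kappa$ with $0\leq\kappa<h$ such that $E'=E+\kappa(\lambda_1-1)$ is divisible by $h$. Since $J\geq5$, the number $E'$ is smaller than the last $W_\nu$. Divide $E'$ successively by the $W_\nu$ in decreasing order. The final remainder is divisible by $h$ and less than $W_0=h$, so it is zero. Therefore
\begin{equation}\label{expansion}
E=\sum_\nu\kappa_\nu W_\nu-\kappa(\lambda_1-1),\qquad0\leq\kappa,\kappa_\nu\leq L^{2/J}.
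\end{equation}

\medskip\noindent\emph{Step 5: the correction.}
The right-hand side of \eqref{expansion} is a sum of $O(1)$ terms of the form $x(d'-d)$, where $d$ and $d'$ are proper divisors of $n$ and $|x|\leq L^{2/J}$. Start with $r_d=T$ for all $d$. For each term, add $x$ to $r_{d'}$ and subtract $x$ from $r_d$. This lowers $\sum r_d(n-d)$ by $x(d'-d)$, so in the end
\[
An+\sum_{d\mid n,\ d<n}r_d(n-d)=\alpha\lambda-\beta-E=M.
\]
Each $r_d$ equals $T+O(L^{2/J})$. Hence $R\leq r_d\leq L^\varepsilon\leq\ell^\varepsilon$ once $M$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} J. D. Achter, D. Glass, R. Pries, Curves of given $p$-rank with trivial automorphism group, \emph{Michigan Math. J.} 56 (2008), 583--592.

\bibitem{BB} A. Bassa, P. Beelen, The Hasse--Witt invariant in some towers of function fields over finite fields, \emph{Bull. Braz. Math. Soc.} 41 (2010), 567--582.

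\bibitem{BG} H. Borges, C. Gon\c{c}alves, The $p$-rank of curves of Fermat type, arXiv:2212.03987.

\bibitem{BGK} J. Bourgain, A. A. Glibichuk, S. V. Konyagin, Estimates for the number of sums and products and for exponential sums in fields of prime order, \emph{J. London Math. Soc.} 73 (2006), 380--398.

\bibitem{Bouw} I. I. Bouw, The $p$-rank of ramified covers of curves, \emph{Compositio Math.} 126 (2001), 295--322.

\bibitem{Celik} T. O. Celik, Y. Elias, B. G\"une\c{s}, R. Newton, E. Ozman, R. Pries, L. Thomas, Non-ordinary curves with a Prym variety of low $p$-rank, arXiv:1708.03652.

\bibitem{Chang} K. Chang, D. Dragutinovi\'c, S. R. Groen, Y. Lin, N. Pacheco-Tallaj, D. Singhal, The $p$-rank stratification of the moduli space of double covers of a fixed elliptic curve, arXiv:2502.09540.

\bibitem{FvdG} C. Faber, G. van der Geer, Complete subvarieties of moduli spaces and the Prym map, \emph{J. Reine Angew. Math.} 573 (2004), 117--137.

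\bibitem{GP} D. Glass, R. Pries, Hyperelliptic curves with prescribed $p$-torsion, \emph{Manuscripta Math.} 117 (2005), 299--317.

\bibitem{Ingham} A. E. Ingham, On the difference between consecutive primes, \emph{Quart. J. Math. Oxford} 8 (1937), 255--266.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KR} E. Kani, M. Rosen, Idempotent relations and factors of Jacobians, \emph{Math. Ann.} 284 (1989), 307--327.

\bibitem{OP} E. Ozman, R. Pries, Ordinary and almost ordinary Prym varieties, arXiv:1502.05959.

\bibitem{Ray} M. Raynaud, Sections des fibr\'es vectoriels sur une courbe, \emph{Bull. Soc. Math. France} 110 (1982), 103--125.

\bibitem{Serre} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, in \emph{Symposium Internacional de Topolog\'ia Algebraica}, Mexico City, 1958, 24--53.

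\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Grad. Texts in Math. 254, Springer, 2009.

\bibitem{Subrao} D. Subrao, The $p$-rank of Artin--Schreier curves, \emph{Manuscripta Math.} 16 (1975), 169--193.

\bibitem{Zhu} H. J. Zhu, Hyperelliptic curves over $\Fa_2$ of every $2$-rank without extra automorphisms, \emph{Proc. Amer. Math. Soc.} 134 (2006), 323--331.

\end{thebibliography}

\end{document}
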